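\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\title[Exact boundary behavior in arbitrary open sets]{Exact boundary behavior in arbitrary open sets for integral equations with zero order kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

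\begin{document}

\begin{abstract}
We determine the boundary behavior of solutions to Dirichlet problems for the logarithmic Laplacian and the logarithmic Schr\"odinger operator in every bounded open set. Positive solutions are comparable to the exponential of minus a Wiener integral, with no constant in the exponent, and the Green function obeys an asymptotic formula that is uniform up to the boundary. As consequences, we characterize the sets in which solutions are classical and prove a Pohozaev identity in all Lipschitz sets. For measurable zero order kernels that are symmetric or translation invariant, we obtain a Wiener criterion that does not depend on the kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the boundary behavior of solutions to Dirichlet problems for the operators
\[
L_Ku(x):=\int_{B_1(x)}\frac{u(x)-u(y)}{|x-y|^N}K(x,y-x)\,dy,
\]
where $N\ge1$ and $K$ lies between two positive constants. These operators have order zero, and their regularizing effect is measured with the concave modulus
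\[
\ell(r):=|\ln\min\{r,\tfrac1{10}\}|^{-1}.
\]
They arise from geometric stable processes \cite{SSV} and from the small order limit of fractional problems \cite{CW}. For their interior regularity, see \cite{CS,JKW,KaM}.

For operators of positive order, a capacitary integral decides whether solutions attain their boundary values \cite{Wi,LSW,Bj,KLL}. Estimates of Maz'ya type bound the decay of solutions by the exponential of a small negative multiple of this integral \cite{Ma,Bj,KLW}. In general they do not give the true rate. For example, the decay exponent of a positive harmonic function in a planar sector blows up as the sector closes, while the capacity density of the complement stays below one. We show that at order zero the Wiener integral does give the true rate, at every point of every bounded open set. We begin with the two main examples.

\subsection{The logarithmic Laplacian and the logarithmic Schr\"odinger operator}

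Let $L$ be either the logarithmic Laplacian $L_\Delta$, with symbol $2\ln|\xi|$, or the logarithmic Schr\"odinger operator $(I-\Delta)^{\log}$, with symbol $\ln(1+|\xi|^2)$. Given a bounded open set $\Om\subset\R^N$ and $V,f\in L^\infty(\Om)$, consider
\begin{equation}\label{DP}
Lu+Vu=f\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^N\setminus\Om.
\end{equation}
We write $d(x):=\dist(x,\partial\Om)$. As in \cite{CS}, $\cL^\alpha(E)$ is the space of bounded functions on $E$ for which $[u]_{\cL^\alpha(E)}:=\sup_{x\ne y}|u(x)-u(y)|/\ell^\alpha(|x-y|)$ is finite.

In Lipschitz sets with a uniform exterior ball condition, Chen and Weth \cite{CW} proved that $|u|\le C\ell^\alpha(d)$ for every $\alpha<\frac12$ when $L=L_\Delta$. Under the same hypothesis, Chang-Lara and Salda\~na \cite{CS} constructed, for both operators, classical solutions in $\cL^\alpha(\R^N)$ for some $\alpha>0$. For $L_\Delta$, Hern\'andez-Santamar\'ia, L\'opez R\'ios and Salda\~na \cite{HLS} reached the bound $\ell^{1/2}(d)$ and proved a Hopf lemma, under exterior and interior ball conditions respectively. Very recently, Sen \cite{Sen} showed that in $C^{1,1}$ domains $u/\ell^{1/2}(d)\in\cL^\alpha(\Om)$ for some $\alpha<\frac12$.

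For $(I-\Delta)^{\log}$ there are also probabilistic results. Exit times and Green functions have explicit estimates in $C^{1,1}$ sets \cite{BGR,KiM}. In Lipschitz domains, the estimates of Kim and Mimica \cite{KiM} involve the Green function with a fixed pole. In arbitrary open sets, Grzywny and Kwa\'snicki \cite{GK} proved that positive harmonic functions decay like an expected exit time, and that the ratio has boundary limits. These last results compare solutions with one another and leave the following question open.
\begin{center}
\emph{Can the size of a solution of \eqref{DP} be read from the geometry of an arbitrary open set?}
\end{center}

We need some notation. Let $\omega_N:=|\partial B_1|$ and
\[
\cQ(u,w):=\frac1{2\omega_N}\iint_{|x-y|<1}\frac{(u(x)-u(y))(w(x)-w(y))}{|x-y|^N}\,dx\,dy+\int_{\R^N}uw,\qquad \cQ(u):=\cQ(u,u).
\]
Let $\HH:=\{u\in L^2(\R^N):\cQ(u)<\infty\}$ and let $\HH_0(\Om)$ be the closure of $C_c^\infty(\Om)$ in $\HH$. A \emph{weak solution} is a function in $\HH_0(\Om)$ that satisfies the equation when tested against $\HH_0(\Om)$. In Lipschitz sets this is the notion used in \cite{CW}, by \cite[Theorem 3.1]{CW}.

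A function $\varphi$ is \emph{admissible} for a compact set $E$ if it is Lipschitz, has compact support, takes values in $[0,1]$, and equals one near $E$. Define
\[
\Cp E:=\inf\{\cQ(\varphi):\varphi\text{ admissible for }E\},\qquad
\theta(x,r):=\frac{\Cp(\overline{B_r(x)}\setminus\Om)}{\Cp\overline{B_r}}\in[0,1],
\]
and, for $x\in\R^N$ and $\rho>0$,
\[
W(x,\rho):=\exp\Big(-\int_0^\rho\theta(x,r)\,\ell(r)\,\frac{dr}r\Big),\qquad W(x):=W(x,1).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Om\subset\R^N$ be any bounded open set, let $u$ be a weak solution of \eqref{DP}, and let $M:=\|f\|_{L^\infty}+\|u\|_{L^1}$. Then $u\in\cL^1_{loc}(\Om)$ and the following statements hold.
\begin{enumerate}
\item $|u|\le CM\,W$ in $\Om$.
\item If $u\ge0$ and $f\ge-c_0\|u\|_{L^1}$, in particular if $u,f\ge0$, then $u\ge c\|u\|_{L^1}W$ in $\Om$.
\item If $f\in C(\overline\Om)$, then $u/W$ extends continuously to $\overline\Om$. If $f\in\cL^\alpha(\Om)$ with $\alpha\in(0,1]$, then $[u/W]_{\cL^\alpha(\Om)}\le C(M+[f]_{\cL^\alpha(\Om)})$.
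\end{enumerate}
The constant $c_0>0$ depends only on $N$ and $\diam\Om$. The constants $c,C>0$ depend only on $N$, $\diam\Om$ and $\|V\|_{L^\infty}$.
\end{theorem}

For instance, the first Dirichlet eigenfunction of $L$ is always comparable to $W$. The same integral describes the Green function, including its leading constant.

\begin{theorem}\label{thm:green}
Let $\Om\subset\R^N$ be a bounded open set in which zero is not a Dirichlet eigenvalue of $L$. Then $L^{-1}$ has an integral kernel $G_\Om$ and, for a.e.\ $x,y\in\Om$, with $\rho:=|x-y|$,
\[
G_\Om(x,y)=\frac{\ell^2(\rho)}{2\omega_N\rho^N}\,W(x,\rho)\,W(y,\rho)\,\big(1+R(x,y)\big),\qquad |R(x,y)|\le C\ell(\rho).
\]
If the first eigenvalue is positive, as it always is for $(I-\Delta)^{\log}$, then also $1+R\ge c>0$. The constants depend only on $N$, $\diam\Om$ and the norm of $L^{-1}$ on $L^2(\Om)$.
\end{theorem}

We can now replace the geometric hypotheses of \cite[Theorems 1.1 and 1.2]{CS} by necessary and sufficient ones. We call a solution \emph{classical} if it is continuous in $\R^N$, locally Dini continuous in $\Om$, and satisfies \eqref{DP} pointwise.

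\begin{corollary}\label{cor:classical}
Let $\Om\subset\R^N$ be a bounded open set and let $V=0$.
\begin{enumerate}
\item All weak solutions of \eqref{DP} with $f\in L^\infty(\Om)\cap\cL^1_{loc}(\Om)$ are classical if and only if every $z\in\partial\Om$ satisfies
\begin{equation}\label{wiener}
\int_0^1\frac{\Cp(\overline{B_r(z)}\setminus\Om)}{\Cp\overline{B_r}}\,\ell(r)\,\frac{dr}r=\infty.
\end{equation}
\item Let $\alpha\in(0,1]$. All weak solutions with $f\in L^\infty(\Om)$ belong to $\cL^\alpha(\R^N)$ if and only if $W/\ell^\alpha(d)$ is bounded in $\Om$.
\end{enumerate}
\end{corollary}

In Lipschitz sets, $W$ can be computed from the volume density $\vartheta(x,r):=|B_r(x)\setminus\Om|/|B_r|$.

\begin{theorem}\label{thm:lip}
Let $\Om$ be a bounded Lipschitz open set and let $u$ be a weak solution of \eqref{DP}. Then
\begin{equation}\label{volume}
W(x)\asymp\exp\Big(-\int_0^1\vartheta(x,r)\,\ell(r)\,\frac{dr}r\Big)\qquad\text{for }x\in\Om.
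\end{equation}
The quotient $u/\ell^{1/2}(d)$ has a nontangential limit $u^*$ almost everywhere on $\partial\Om$, and $u^*\in L^p(\partial\Om)$ for all $p<\infty$. If $u\not\equiv0$ is as in Theorem \ref{thm:main}(2), then $u^*>0$ almost everywhere. If $\Om$ is of class $C^{1,\beta}$ with $\beta>0$, then $W\asymp\ell^{1/2}(d)$ and $u/\ell^{1/2}(d)\in\cL^{1/2}(\Om)$.
\end{theorem}

Thus the exponent $\frac12$ in the earlier works is the density of a half-space. In a planar polygon with vertices $z_i$ and interior angles $2\pi a_i$, formula \eqref{volume} gives
\[
W(x)\asymp\ell^{1/2}(d(x))\prod_i\ell^{1/2-a_i}(|x-z_i|),
\]
so the best global log-H\"older exponent is $\min\{\frac12,1-\max_ia_i\}$.

The trace $u^*$ leads to a counterpart of the identity of Ros-Oton and Serra \cite{RS}.

\begin{theorem}[Pohozaev identity]\label{thm:poh}
Let $\Om$ be a bounded Lipschitz open set with outer normal $\nu$. Let $f(s)=f_0(s)+\mu s\ln|s|$ with $f_0$ locally Lipschitz and $\mu\ge0$, and let $F(s):=\int_0^sf$. Every bounded weak solution of $L_\Delta u=f(u)$ in $\Om$ satisfies
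\begin{equation}\label{poh}
2N\int_\Om F(u)-N\int_\Om uf(u)+2\int_\Om u^2=2\int_{\partial\Om}(u^*)^2\,(z\cdot\nu)\,d\sigma(z).
\end{equation}
If $\Om$ is star-shaped and $f_0=0$, there is no nontrivial bounded solution for $\mu>4/N$, and no nontrivial bounded nonnegative solution for $\mu=4/N$.
\end{theorem}

Identity \eqref{poh} and the nonexistence for $\mu>4/N$ are due to Sen \cite{Sen} in strictly star-shaped $C^{1,1}$ domains. The identity in general $C^{1,1}$ domains and the critical case $\mu=4/N$ are stated there as open problems.

\subsection{General framework}

Let $K$ be a Borel function on $\R^N\times B_1$ with $0<\lambda\le K\le\Lambda$. We always assume one of the following conditions.
\begin{itemize}
\item[\textbf{(TI)}] $K$ is translation invariant: $K(x,y)=K(y)$.
\item[\textbf{(S)}] $K$ is symmetric: $K(x,y-x)=K(y,x-y)$.
\end{itemize}
For the exact results we use a stronger one.
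\begin{itemize}
\item[\textbf{(L)}] $K=K(y)$ is even, $\Lip K\le\Lambda$, and $K(0)=1/\omega_N$.
\end{itemize}
We study the operators
\[
\cA u:=L_Ku+Vu-\kappa*u,
\]
where $V\in L^\infty(\R^N)$ and $\kappa\ge0$ is a bounded function whose gradient is a finite measure.

Both $\frac12L_\Delta$ and $\frac12(I-\Delta)^{\log}$ have this form, with $V$ constant, and satisfy (L). For the first, $K\equiv1/\omega_N$ and $\kappa(y)=\omega_N^{-1}|y|^{-N}\mathbf 1_{|y|\ge1}$, by \cite[Theorem 1.1]{CW}. The second has the jump kernel $k(|y|)|y|^{-N}$ on $\R^N$, where
\[
k(r)=\tfrac12\pi^{-N/2}\int_0^\infty s^{N/2-1}e^{-s-r^2/(4s)}\,ds
\]
is positive, decreasing, Lipschitz and exponentially decaying, with $k(0)=1/\omega_N$.

\begin{theorem}\label{thm:gen}
Assume (TI) or (S). There are $\gamma\in(0,1]$ and $c,C>0$, depending only on $N$, $\lambda$, $\Lambda$, $\|V\|_{L^\infty}$ and $\|\kappa\|_{L^\infty}$, such that the following holds in every bounded open set $\Om$.
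\begin{enumerate}
\item Every weak solution of $\cA u=f$ with $f\in L^\infty(\Om)$ satisfies $|u|\le C(\|f\|_{L^\infty}+\|u\|_{L^1})W^\gamma$ a.e.\ in $\Om$. If $u\ge0$ and $f\ge1$, then $u\ge cW^{1/\gamma}$ a.e.\ in $\Om$. Under (L) one can take $\gamma=1$.
\item Given $z\in\partial\Om$, all weak solutions with bounded right-hand side have essential limit zero at $z$ if and only if \eqref{wiener} holds.
\end{enumerate}
\end{theorem}

In particular, the regular points are the same for all these operators. This is the zero order version of the theorem of Littman, Stampacchia and Weinberger \cite{LSW}. For a L\'evy generator such as $(I-\Delta)^{\log}$, a qualitative test of this kind can also be approached by classical potential theory, as in \cite{La}. What we add is the rate, and kernels that depend measurably on $x$.

The proofs do not construct barriers adapted to $\Om$. Instead, we treat the interactions at distances larger than $e^{-t}$ as a killing term and follow the resulting problem as $t\to\infty$. Section \ref{sec:idea} explains this idea and Section \ref{sec:prel} sets it up. Section \ref{sec:apriori} contains the central estimate, Theorem \ref{thm:flow}. The results above are deduced from it in Section \ref{sec:dir}, with one geometric lemma left to the appendix.

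\section{On the separation of scales}\label{sec:idea}

This section is only motivation and is not used in the proofs. Take $K\equiv1/\omega_N$ and consider the associated jump process. Jumps longer than $r_t:=e^{-t}$ occur at rate $t$, while jumps of length between $r_{t+1}$ and $r_t$ occur at rate one. The process therefore waits a time of order $1/t$ for its first jump longer than $r_t$, and meanwhile it moves a mean distance of order $r_t/t$. Seen at the scale $r_t$, it almost stands still.

Let $v_t(x)$ be the probability that the process started at $x$ stays in $\Om$ until that jump. The observation above suggests that
\[
\partial_t\ln v_t(x)\approx\frac1t\fint_{B_{r_t}(x)}(1-v_t).
\]
The function $1-v_t$ is an equilibrium potential of $\R^N\setminus\Om$, and its mean over $B_{r_t}(x)$ should be close to $\theta(x,r_t)$. With a suitable truncation, both approximations produce errors $O(t^{-2})$ in the equation. These are integrable, while the main term has size up to $1/t$. Integrating from $v_\infty=1$ gives $W(x,r_t)$. At positive order there is no small parameter $1/t$, and the errors are as large as the main term.

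Separating the long jumps is a classical device of Meyer \cite{Me}, and Lemma \ref{lem:loc} is an analytic form of a standard exit estimate going back to Pruitt \cite{Pr}. The new step is the equation in $t$ and the identification of its coefficient.

\section{Preliminaries}\label{sec:prel}

Inequalities between measurable functions are understood almost everywhere, and $a\asymp b$ means $ca\le b\le Ca$. In this section and the next, constants depend only on $N$, $\lambda$, $\Lambda$ and $\|V\|_{L^\infty}$. In particular, they do not depend on $\Om$.

\subsection{The energy space and the capacity}

For $0<s\le r$ we have
\begin{equation}\label{ell}
\ell(r)\le(1+\ln(r/s))\,\ell(s).
\end{equation}
If also $r\le\frac1{10}$, then $\int_s^r\ell(\rho)\frac{d\rho}\rho=\ln\frac{\ell(r)}{\ell(s)}$ and $\int_0^r\ell^2(\rho)\frac{d\rho}\rho=\ell(r)$.

By Plancherel's theorem, $\cQ(u)\asymp\int\ln(e+|\xi|)|\hat u|^2$. Lipschitz functions with compact support in $\Om$ belong to $\HH_0(\Om)$. Multiplication by a bounded Lipschitz function is continuous on $\HH$ and on $\HH_0(\Om)$. Truncations do not increase $\cQ$, and $\cQ(\max\{u,w\})\le\cQ(u)+\cQ(w)$. Hence $\Cp$ is monotone and subadditive, and $\Cp E\ge|E|$. The numerator and the denominator of $\theta$ are upper semicontinuous, so $\theta$ is a Borel function.

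For $E$ compact and $\delta\in(0,1]$, the function $\zeta:=\min\{1,(2-\dist(\cdot,E)/\delta)_+\}$ is admissible and $|\zeta(x)-\zeta(y)|\le\min\{1,|x-y|/\delta\}$. Therefore
\begin{equation}\label{tube}
\Cp E\le\cQ(\zeta)\le C\,|\{\dist(\cdot,E)\le2\delta\}|\,/\,\ell(\delta).
\end{equation}

The pairing $\la L_Ku,w\ra:=\int wL_Ku$ extends from Lipschitz functions with compact support to a bounded bilinear form on $\HH$. Under (S) this follows by symmetrizing the double integral. Under (TI) it holds because the symbol of $L_K$ is bounded by $\Lambda\int_{B_1}\min\{2,|\xi||y|\}|y|^{-N}dy\le C\ln(e+|\xi|)$.

\subsection{Splitting the operator}

Let $r_t:=e^{-t}$ for $t\ge t_0$, where $t_0\ge3$ is an integer fixed below, so that $\ell(r_t)=1/t$. We split the kernel of $L_K$ as $k_t+j_t$, where
\[
k_t(x,y):=K(x,y-x)\big(|x-y|^{-N}-r_t^{-N}\big)_+,\qquad j_t(x,y):=\frac{K(x,y-x)\mathbf 1_{|x-y|<1}}{\max\{|x-y|,r_t\}^N}.
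\]
Set
\begin{gather*}
S_tu(x):=\int(u(x)-u(y))k_t(x,y)\,dy,\qquad m_t(x):=V(x)+\int j_t(x,y)\,dy,\\
H_t:=S_t+m_t,\qquad J_tu(x):=\int j_t(x,y)u(y)\,dy+\kappa*u(x).
\end{gather*}
Then $\cA=H_t-J_t$ for every $t$. We fix $t_0$ so large that
\begin{equation}\label{mt}
m_t\asymp t\quad\text{and}\quad m_t\ge2e\Lambda\omega_N\qquad\text{for }t\ge t_0.
\end{equation}
Differentiating $j_t$ in $t$ gives
\begin{equation}\label{diff}
H_s-H_t=J_s-J_t=\int_t^sA_\tau\,d\tau,\qquad m_s-m_t=\int_t^sA_\tau1\,d\tau,
\end{equation}
where
\[
A_\tau g(x):=\omega_N\fint_{B_{r_\tau}(x)}K(x,y-x)g(y)\,dy.
\]
Under (L) we have $m_t=t+O(1)$ and $A_tg(x)=\fint_{B_{r_t}(x)}g+O(r_t\|g\|_{L^\infty})$.

\begin{lemma}\label{lem:form}
Let $u,w\in\HH$ and let $\chi$ be Lipschitz with compact support. Then
\begin{gather}
\la S_tu,u\ra=\tfrac12\iint(u(x)-u(y))^2k_t(x,y)\,dx\,dy,\qquad\la S_tu,u_+\ra\ge0,\label{f1}\\
|\la S_t(\chi u),w\ra-\la S_tu,\chi w\ra|\le Cr_t\|D\chi\|_{L^1}\|u\|_{L^\infty}\|w\|_{L^\infty},\label{f2}\\
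|\la S_tu,\chi\ra|\le Cr_t\|D\chi\|_{L^1}\|u\|_{L^\infty}.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
By dominated convergence, in the double integral under (S) and on the Fourier side under (TI), $\la S_su,w\ra\to0$ as $s\to\infty$. So it suffices to consider $S:=S_t-S_s$, whose kernel $k:=k_t-k_s$ is bounded and satisfies $0\le k\le k_t$. Either hypothesis gives $\int k(x,y)\,dy=\int k(y,x)\,dy$. Hence
\[
\la Su,w\ra=\iint w(x)(u(x)-u(y))k(x,y)=\iint u(y)(w(y)-w(x))k(x,y).
\]
Averaging the two expressions for $w=u$ gives the identity in \eqref{f1}. The inequality follows from it and from $\la Su_-,u_+\ra=-\iint u_+(x)u_-(y)k\le0$. The difference in \eqref{f2} equals $\iint w(x)u(y)(\chi(x)-\chi(y))k$. Thus \eqref{f2} and \eqref{f3} both follow from
\[
\iint|\chi(x)-\chi(y)|k_t(x,y)\le\Lambda\|D\chi\|_{L^1}\int_{B_{r_t}}|\xi|^{1-N}d\xi.\qedhere
\]
\end{proof}

Since $S_t$ has finite range, we also apply it to functions that are only locally in $\HH$, after cutting them off far from the support of the test function.

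\subsection{A comparison principle}

By \eqref{mt} and \eqref{f1}, $H_t$ is coercive on $\HH$. For $g\in L^2(\Om)$, the Lax--Milgram theorem gives a unique $G_tg\in\HH_0(\Om)$ with $H_tG_tg=g$ weakly in $\Om$. It satisfies $\|G_tg\|_{L^2}\le Ct^{-1}\|g\|_{L^2}$.

\begin{lemma}\label{lem:comp}
If $\phi\ge0$ is locally Lipschitz in $\R^N$ and $g\le H_t\phi$ in $\Om$, then $G_tg\le\phi$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ has compact support. Let $u_n\in C_c^\infty(\Om)$ converge to $G_tg$ in $\HH$. The functions $(u_n-\phi)_+$ are bounded in $\HH_0(\Om)$ and converge in $L^2$ to $w:=(G_tg-\phi)_+$, so $w\in\HH_0(\Om)$. By \eqref{f1}, $\int m_tw^2\le\la H_t(G_tg-\phi),w\ra\le0$.
\end{proof}

The choice $\phi=0$ shows that $G_t$ preserves order. We define on $\R^N$
\[
h_t:=G_t1,\qquad v_t:=G_tm_t,\qquad q_t:=1-v_t,\qquad p_t(x):=\fint_{B_{r_t}(x)}q_t.
\]
The choice $\phi=1$ gives $0\le v_t\le1$. Moreover $H_tq_t=0$ weakly in $\Om$, $q_t=1$ outside $\Om$, and $\Lip p_t\le C/r_t$. Finally,
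\begin{equation}\label{hv}
th_t\asymp v_t,\qquad\text{and}\qquad th_t=e^{O(1/t)}v_t\ \text{ under (L)}.
\end{equation}

\section{A priori estimates}\label{sec:apriori}

\subsection{Localization}

On functions that vary at the scale $r_t$, the operator $G_t$ acts almost as multiplication by $h_t$. It is essential that the error is also a multiple of $h_t$, however small $h_t$ may be.

\begin{lemma}\label{lem:loc}
For $z\in\R^N$ let $\phi_z:=e^{|\cdot-z|/r_t}-1$. Then
\begin{equation}\label{exp}
G_t\phi_z\le Ct^{-1}(\phi_z+h_t).
\end{equation}
If $g\in C(\Om)$ and $|g(y)-g(z)|\le a+b|y-z|/r_t$ for all $y,z\in\Om$, then
\begin{equation}\label{freeze}
|G_tg-gh_t|\le(a+Cb/t)\,h_t\quad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
For $|x-y|\le r_t$ we have $|\phi_z(x)-\phi_z(y)|\le e(1+\phi_z(x))|x-y|/r_t$. Hence $|S_t\phi_z|\le e\Lambda\omega_N(1+\phi_z)$, and \eqref{mt} gives $H_t\phi_z\ge ct\phi_z-C$. Lemma \ref{lem:comp} yields \eqref{exp}.

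For $z\in\Om$ we have $|g-g(z)|\le a+b\phi_z$, and therefore
\[
|G_tg(x)-g(z)h_t(x)|\le ah_t(x)+Cbt^{-1}(\phi_z(x)+h_t(x)).
\]
For a.e.\ $x$ this holds for all $z\in\Om\cap\mathbb Q^N$. Let $z\to x$.
\end{proof}

\subsection{Capacity estimates}

\begin{lemma}\label{lem:cap}
We have $\Cp\overline{B_r}\asymp r^N/\ell(r)$ for $r\le1$. For all $x\in\R^N$ and $t\ge t_0$,
\[
p_t(x)+1/t\asymp\theta(x,r_t)+1/t.
\]
Under (L), $p_t(x)=\theta(x,r_t)+O(1/t)$.
\end{lemma}

\begin{proof}
Write $r:=r_t$, $E:=\overline{B_r(x)}\setminus\Om$ and $I:=\int_{B_r(x)}m_tq_t$. For $\eps\in(0,1/t]$, let $\chi$ be a Lipschitz cutoff, radially nonincreasing about $x$, which equals one near $\overline{B_r(x)}$ and vanishes outside $B_{(1+\eps)r}(x)$. Uniformly in $\eps$,
\[
\|D\chi\|_{L^1}\le Cr^{N-1},\qquad\int m_tq_t\chi^i=I+O(r^N)\quad(i=1,2).
\]
Put $w:=\chi q_t$. If $u_n\in C_c^\infty(\Om)$ converge to $v_t$ in $\HH$, then $\chi(1-u_n)\to w$ in $\HH$, and the truncations of these functions to $[0,1]$ are admissible for $E$. Hence
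\begin{equation}\label{c0}
\Cp E\le\cQ(w).
\end{equation}

\textbf{Step 1.} Suppose that either $\varphi=w$, or $\varphi$ is admissible for $E$ and $\eps$ is small depending on $\varphi$. In the first case $\chi\varphi-\chi^2=-\chi^2v_t\in\HH_0(\Om)$. In the second case $\chi\varphi-\chi$ is Lipschitz with compact support in $\Om$. We use \eqref{f2}, then the equation $H_tq_t=0$, and then \eqref{f3}. With $i=2$ and $i=1$ respectively, this gives
\[
\la H_tw,\varphi\ra=\la H_tq_t,\chi\varphi\ra+O(r^N)=\la H_tq_t,\chi^i\ra+O(r^N)=I+O(r^N).
\]

\textbf{Step 2.} In the second case assume also that $\cQ(\varphi)\le Ctr^N$. We claim that in both cases
\begin{equation}\label{c1}
\la H_{t_0}w,\varphi\ra=I+O(r^N).
\end{equation}
Let $\Phi:=(1+|\cdot|)^{-N}$ and $\Phi_r:=\Phi((\cdot-x)/r)$. By \eqref{diff},
\[
0\le(H_t-H_{t_0})w\le\int_{B_{2r}(x)}j_t(\cdot,y)\,dy\le C\Phi_r,
\]
so it suffices to show that $\int\varphi\Phi_r\le Cr^N$. This is clear for $\varphi=w$. In the second case, note that $\Phi\in L^{4/3}\cap L^2$, so $\hat\Phi\in L^4\cap L^2$. Splitting the integral below at $|\xi|=\sqrt r$, we get
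\[
\Big(\int\varphi\Phi_r\Big)^2\le C\cQ(\varphi)\,r^N\int\frac{|\hat\Phi(\xi)|^2\,d\xi}{\ln(e+|\xi|/r)}\le Ctr^{2N}\big(r^{N/4}+t^{-1}\big)\le Cr^{2N}.
\]

\textbf{Step 3.} By \eqref{c0}, \eqref{c1} and the coercivity of $H_{t_0}$,
\[
\Cp E\le\cQ(w)\le C(I+r^N)\le Ctr^N.
\]
Thus \eqref{c1} applies to an admissible $\varphi$ with $\cQ(\varphi)\le\Cp E+r^N$. Since $H_{t_0}$ is bounded on $\HH$,
\[
I-Cr^N\le C(I+r^N)^{1/2}(\Cp E+r^N)^{1/2}.
\]
We conclude that $I+r^N\asymp\Cp E+r^N$.

Under (L), $H_{t_0}$ differs from the operator of the form $\cQ$ by a bounded potential and a convolution with an integrable function. Since $\|w\|_{L^1}\|\varphi\|_{L^\infty}\le Cr^N$, \eqref{c1} shows that $\cQ(w)$ and $\cQ(w,\varphi)$ both equal $I+O(r^N)$. Together with \eqref{c0} and $\cQ(\varphi)\ge2\cQ(w,\varphi)-\cQ(w)$, this gives
\[
\Cp E=I+O(r^N).
\]

Apply the last identity with $K\equiv1/\omega_N$, $V=0$ and a ball far from $\Om$. It gives $\Cp\overline{B_r}=(|\ln r|+O(1))|B_r|$ for small $r$, and hence for all $r\le1$. Since also $\Cp\overline{B_r}\ge|B_r|$, the first claim follows. For the others we divide by $\Cp\overline{B_r}$. Here we use that $I\asymp t|B_r|p_t(x)$, and that $I=(t+O(1))|B_r|p_t(x)$ under (L).
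\end{proof}

For $\rho\in(0,1]$, the contribution of the large scales to $W$ is
\[
Z(x,\rho):=\exp\Big(-\int_\rho^1\theta(x,r)\ell(r)\frac{dr}r\Big),\qquad\text{so that}\qquad W(x)=Z(x,\rho)\,W(x,\rho).
\]
Note that $Z(x,\rho)\ge c\ell(\rho)$, and that $W(x,\rho)=1$ if $x\in\Om$ and $\rho\le d(x)$.

\begin{lemma}\label{lem:Z}
For all $x,x'\in\R^N$ and $\rho\in(0,1]$,
\[
|\ln Z(x,\rho)-\ln Z(x',\rho)|\le C\ell(\rho)\,(|x-x'|/\rho)^{1/2}.
\]
In particular, $W$ is positive and locally H\"older continuous in $\Om$.
\end{lemma}

\begin{proof}
Let $\delta:=|x-x'|\le r\le1$. By subadditivity, \eqref{tube}, Lemma \ref{lem:cap} and \eqref{ell},
\[
|\theta(x,r)-\theta(x',r)|\le\frac{\Cp(\overline{B_{r+\delta}}\setminus B_r)}{\Cp\overline{B_r}}\le C\frac{\delta\,\ell(r)}{r\,\ell(\delta)}\le C\Big(\frac\delta r\Big)^{1/2}.
\]
The final bound is trivial for $r<\delta$. Integrate it against $\ell(r)\,dr/r$ over $(\rho,1)$ and use \eqref{ell} again.
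\end{proof}

\subsection{Iteration over scales}

\begin{theorem}\label{thm:flow}
There is $\gamma\in(0,1]$, equal to one under (L), such that for every $t\ge t_0$
\[
e^{-C/t}\,W(\cdot,r_t)^{1/\gamma}\le v_t\le e^{C/t}\,W(\cdot,r_t)^\gamma\qquad\text{in }\Om.
\]
\end{theorem}

\begin{proof}
For $s\ge t$, \eqref{diff} gives $H_tv_s=m_s-\int_t^sA_\tau v_s\,d\tau=m_t+\int_t^sA_\tau q_s\,d\tau$ in $\Om$. That is,
\begin{equation}\label{riccati}
v_s=v_t+G_t\int_t^sA_\tau q_s\,d\tau.
\end{equation}
In particular, $0\le v_s-v_t\le Ch_t\le Cv_t/t$ whenever $t\le s\le t+1$. We may therefore write $v_{t+1}=(1+X)v_t$ with $0\le X\le C/t$. Also, $\|q_{t+1}-q_\tau\|_{L^\infty}\le C/t$ for $\tau\in[t,t+1]$.

Next, $v_{t+n}\to1$ a.e.\ in $\Om$ as $n\to\infty$. Indeed, if $\eta\in C_c^\infty(\Om)$ and $0\le\eta\le1$, then
\[
\eta=G_sH_s\eta\le G_s(m_s+C\Lip\eta)\le v_s+Cs^{-1}\Lip\eta.
\]
Since $v_{t+n}\le C^nv_t$, this also shows that $v_t>0$ a.e.\ in $\Om$.

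To compute $X$, set
\[
g:=\int_t^{t+1}A_\tau q_{t+1}\,d\tau,\qquad P:=\int_t^{t+1}p_\tau\,d\tau,\qquad\Theta_t:=\int_t^{t+1}\theta(\cdot,r_\tau)\frac{d\tau}\tau.
\]
Then $cP-C/t\le g\le CP+C/t$, and $g=P+O(1/t)$ under (L). Since $\Lip P\le C/r_t$, estimate \eqref{freeze} gives $G_tP=(P+O(1/t))h_t$. By \eqref{riccati}, $Xv_t=G_tg$. Now \eqref{hv} and Lemma \ref{lem:cap} yield
\[
\gamma\Theta_t-Ct^{-2}\le X\le\gamma^{-1}\Theta_t+Ct^{-2},
\]
with $\gamma=1$ under (L). As $\ln(1+X)=X+O(t^{-2})$, we obtain
\[
\gamma\Theta_t-Ct^{-2}\le\ln v_{t+1}-\ln v_t\le\gamma^{-1}\Theta_t+Ct^{-2}.
\]
Add these inequalities for $t,t+1,t+2,\dots$ and note that $\sum_{n\ge0}\Theta_{t+n}=-\ln W(\cdot,r_t)$.
\end{proof}

By \eqref{hv}, and since $W\asymp W(\cdot,r_{t_0})$, we have in $\Om$
\begin{equation}\label{hW}
cW^{1/\gamma}\le h_{t_0}\le CW^\gamma,\qquad\text{and}\qquad h_t=e^{O(1/t)}\,t^{-1}W(\cdot,r_t)\ \text{ under (L)}.
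\end{equation}

\section{The Dirichlet problem}\label{sec:dir}

From now on, constants have the dependence allowed in the statement being proved. Since $\cA=H_t-J_t$, a function $u\in L^2(\Om)$, extended by zero, is a weak solution of $\cA u=f$ if and only if
\begin{equation}\label{rep}
u=G_t(f+J_tu).
\end{equation}
We keep the notation $M:=\|f\|_{L^\infty}+\|u\|_{L^1}$.

\subsection{Boundary behavior}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The kernel of $J_{t_0}$ is bounded and nonnegative. By \eqref{rep}, $|u|\le CMh_{t_0}$, and $u\ge h_{t_0}$ if $u\ge0$ and $f\ge1$. Part (1) follows from \eqref{hW}.

If \eqref{wiener} holds, then Lemma \ref{lem:Z} gives $W(x)\le Z(x,\rho)\le CZ(z,\rho)$ for $x\in B_\rho(z)$, and $Z(z,\rho)\to0$ as $\rho\to0$. By (1), every solution has essential limit zero at $z$.

Suppose that \eqref{wiener} fails, so that $W(z)>0$. Since $\int_0^1\ell(r)\,dr/r=\infty$, there are $t_i\to\infty$ with $\theta(z,r_{t_i})\to0$. By Lemma \ref{lem:cap}, $p_{t_i}(z)\to0$. So for large $i$ we have $v_{t_i}>\frac12$ on a subset of $\Om\cap B_{r_{t_i}}(z)$ of positive measure. On this subset $W(\cdot,r_{t_i})\ge c$ by Theorem \ref{thm:flow}, and $Z(\cdot,r_{t_i})\ge cZ(z,r_{t_i})\ge cW(z)$ by Lemma \ref{lem:Z}. Hence $h_{t_0}\ge cW(z)^{1/\gamma}$ there. But $h_{t_0}$ is a weak solution with the bounded right-hand side $1-J_{t_0}h_{t_0}$.
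\end{proof}

In the rest of the paper we assume (L). Then $J_t$ is the convolution with a function whose gradient has total variation at most $C/r_t$. Thus, for bounded $u$ vanishing outside $\Om$,
\begin{equation}\label{JLip}
\Lip(J_tu)\le C\|u\|_{L^\infty}/r_t.
\end{equation}
For a weak solution, \eqref{rep} and \eqref{freeze} now give
\begin{equation}\label{factor}
u=h_t\big(f_t+J_tu+O(M/t)\big)\ \text{ in }\Om,\qquad f_t:=G_tf/h_t,\qquad|f_t|\le\|f\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lem:quot}
Let $u$ be a weak solution of $\cA u=f$ with $f\in L^\infty(\Om)$. Let $\varpi$ be either the constant $\|f\|_{L^\infty}$ or a concave modulus of continuity of $f$. Then $u\in\cL^1_{loc}(\Om)$ and, for $x,x'\in\Om$ with $|x-x'|\le\delta\le1$,
\[
\Big|\frac uW(x)-\frac uW(x')\Big|\le C\ell(\delta)\Big(M+\frac{\varpi(\sqrt\delta)}{Z(x,\delta)}\Big).
\]
\end{lemma}

\begin{proof}
Since $|u/W|\le CM$, we may assume that $\sqrt\delta\le r_{t_0}$. Choose the integer $t$ with $r_{t+1}<\sqrt\delta\le r_t$, and put $Y:=1/(tZ(\cdot,r_t))\le C$. By \eqref{hW}, $h_t/W=e^{O(1/t)}Y$. Using \eqref{factor} and once more $|u/W|\le CM$, we find
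\[
u/W=Y\,(f_t+J_tu)+O(M/t),\qquad|Y\,(f_t+J_tu)|\le CM.
\]
We compare each factor at $x$ and $x'$, recalling that $|x-x'|\le r_t^2$. By Lemma \ref{lem:Z}, $|Y(x)/Y(x')-1|\le C/t$. By \eqref{JLip}, $|J_tu(x)-J_tu(x')|\le CMr_t$. Finally, $|f_t(x)-f_t(x')|\le C\varpi(r_t)$. This is trivial for constant $\varpi$, and otherwise it follows from \eqref{freeze} with $a=b=\varpi(r_t)$.

The difference is therefore at most $CM/t+CY(x)\varpi(r_t)$. Since $1/t\le C\ell(\delta)$, $Z(x,r_t)\ge Z(x,\delta)$ and $\varpi(r_t)\le e\varpi(\sqrt\delta)$, the estimate holds for $x,x'$ outside a fixed null set. By Lemma \ref{lem:Z} and $Z\ge W$, the function $u$ has a representative in $\cL^1_{loc}(\Om)$, for which the estimate holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cA=\frac12(L+V)$, so that $\cA u=f/2$. Part (1) is contained in Theorem \ref{thm:gen}. For both operators and every $t$, the kernel of $J_t$ is bounded below on $\Om\times\Om$ by some $c_0=c_0(N,\diam\Om)>0$. Under the hypotheses of (2) we get $f/2+J_{t_0}u\ge\frac12c_0\|u\|_{L^1}$, and (2) follows from \eqref{rep} and \eqref{hW}. Part (3) follows from Lemma \ref{lem:quot}, because $Z(x,\delta)\ge c\ell(\delta)$ and $\ell(\sqrt\delta)\le2\ell(\delta)$.
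\end{proof}

\subsection{The Green function}

\begin{proof}[Proof of Theorem \ref{thm:green}]
Take $\cA=\frac12L$ and write $G:=G_{t_0}$, $J:=J_{t_0}$. The operators $G_t$ are self-adjoint on $L^2(\Om)$.

\textbf{Step 1: a series for $G$.} Let $n\ge t_0$ be an integer. For bounded $g$, the function $G_ng$ is a weak solution with bounded right-hand side, so it is continuous in $\Om$. Hence, for each $x\in\Om$, the functional $g\mapsto G_ng(x)/h_n(x)$ on $C(\overline\Om)$ is a probability measure $\pi_n^x$. By \eqref{exp} with $z=x$,
\begin{equation}\label{moment}
\int e^{|x'-x|/r_n}\,d\pi_n^x(x')\le1+C/n.
\end{equation}
By \eqref{diff}, $G_n-G_{n+1}=G_n(J_{n+1}-J_n)G_{n+1}$. Here $J_{n+1}-J_n$ is the convolution with a function $b_n\ge0$ supported in $\overline{B_{r_n}}$, with $b_n+r_n|Db_n|\le Cr_n^{-N}$. By self-adjointness, $G_n-G_{n+1}$ has the kernel
\[
g_n(x,y)=h_n(x)h_{n+1}(y)\iint b_n(x'-y')\,d\pi_n^x(x')\,d\pi_{n+1}^y(y')\ge0.
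\]
Since $G_n\to0$ in norm, $G$ has the kernel $\sum_{n\ge t_0}g_n$.

\textbf{Step 2: summation.} Let $\rho=|x-y|>0$. Integrating the bound $|Db_n(\xi)|\le Cr_n^{-N-1}e^{-|\xi|/r_n}$ along a segment gives
\[
|b_n(x'-y')-b_n(x-y)|\le Cr_n^{-N}e^{-\rho/r_n}\big(e^{(|x'-x|+|y'-y|)/r_n}-1\big).
\]
By \eqref{moment},
\[
g_n(x,y)=h_n(x)h_{n+1}(y)\big(b_n(x-y)+O(n^{-1}r_n^{-N}e^{-\rho/r_n})\big).
\]
Let $\tau:=1/\ell(\rho)$ and $U_s:=W(\cdot,e^{-s})/s$ for $s\ge\ln10$. Since $0\le\theta\le1$, we have $|\partial_s\ln U_s|\le1/s$. By \eqref{hW},
\[
h_n(x)h_{n+1}(y)=U_\tau(x)U_\tau(y)\,e^{X},\qquad|X|\le C/n+2|\ln(n/\tau)|.
\]
With $a_n:=1+|n-\tau|$ we have $1/n\le a_n/\tau$, $|X|\le Ca_n^2/\tau$ and $e^{|X|}\le Ca_n^2$. Hence
\[
g_n(x,y)=U_\tau(x)U_\tau(y)\big(b_n(x-y)+O(\tau^{-1}a_n^4r_n^{-N}e^{-\rho/r_n})\big).
\]
Since $\rho\asymp e^{-\tau}$, we have $\sum_na_n^4r_n^{-N}e^{-\rho/r_n}\le C\rho^{-N}$. Moreover, $\sum_nb_n(x-y)=k_{t_0}(x,y)=\omega_N^{-1}\rho^{-N}(1+O(\rho))$. Therefore
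\begin{equation}\label{Gkernel}
\sum_ng_n(x,y)=\frac{U_\tau(x)U_\tau(y)}{\omega_N\rho^N}\big(1+O(\ell(\rho))\big).
\end{equation}
Here $U_\tau=\ell(\rho)W(\cdot,\rho)$ if $\rho\le\frac1{10}$, and the two sides are comparable otherwise.

\textbf{Step 3: the long range part.} On $L^2(\Om)$ the operator $J$ is compact, since its kernel is bounded. By \eqref{rep} and the Fredholm alternative, $\cG:=\cA^{-1}$ exists and is bounded. It satisfies $\cG=G+GJ\cG=G+\cG JG$, whence
\[
\cG=G+G\Gamma G,\qquad\Gamma:=J+J\cG J.
\]
The operator $\Gamma$ has a bounded kernel. Since $\int G\varphi=\int h_{t_0}\varphi$, testing with nonnegative functions shows that the kernel of $G\Gamma G$ is bounded in absolute value by
\[
Ch_{t_0}(x)h_{t_0}(y)\le CW(x)W(y)\le CW(x,\rho)W(y,\rho).
\]
As $\rho^N\le C\ell^3(\rho)$, this is absorbed in the error in \eqref{Gkernel}. Since $L^{-1}=\frac12\cG$, the formula follows.

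If the first eigenvalue is positive, testing the equation with the negative part of a solution shows that $\cG$ preserves order. The kernel of $\Gamma$ is then at least $c_0$, so $G_\Om(x,y)\ge cW(x)W(y)$. This gives $1+R\ge c$ for $\rho$ bounded away from zero. For small $\rho$ we have $|R|\le\frac12$.
\end{proof}

\subsection{Applications}

\subsubsection{Classical solutions}

We use the interior estimate of \cite[Section 4.3]{CS} in the following form. Suppose that $K=K(y)$ is $C^1$ in $B_1\setminus\{0\}$, $\lambda\le K\le\Lambda$ and $|DK(y)|\le\Lambda/|y|$. Then there is $\beta>0$ such that, for balls $B\Subset B'$ and smooth bounded $w$,
\begin{equation}\label{CSint}
\|w\|_{\cL^{1+\beta}(B)}\le C\big(\|w\|_{L^\infty(\R^N)}+\|L_Kw\|_{\cL^1(B')}\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:classical}]
Take $\cA=\frac12L$. The function $h_{t_0}\asymp W$ is a weak solution with a Lipschitz right-hand side. This gives the necessity in (2). It also gives the necessity in (1), since we have seen that $h_{t_0}$ does not tend to zero where \eqref{wiener} fails.

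If \eqref{wiener} holds on $\partial\Om$, then $u\in C(\R^N)\cap\cL^1_{loc}(\Om)$ by Theorems \ref{thm:main} and \ref{thm:gen}. If $f\in\cL^1_{loc}(\Om)$, the equation shows that $L_Ku\in\cL^1_{loc}(\Om)$. By \eqref{CSint}, the mollifications of $u$ are locally bounded in $\cL^{1+\beta}$. Hence $u$ is locally Dini continuous, and the equation holds pointwise by dominated convergence.

Finally, assume that $W\le C\ell^\alpha(d)$. Let $\delta=|x-x'|$ be small and let $r_t=\sqrt\delta$. If one of the two points is within distance $r_t$ of $\R^N\setminus\Om$, then $|u(x)|+|u(x')|\le CM\ell^\alpha(\delta)$. Otherwise $W(\cdot,r_t)=1$ at both points. Since $|J_tu|\le CMt$, \eqref{hW} and \eqref{factor} give $u=t^{-1}J_tu+O(M/t)$ there. By \eqref{JLip}, $|u(x)-u(x')|\le CM\ell(\delta)$.
\end{proof}

\subsubsection{Lipschitz sets}

Let $\Om$ be a bounded Lipschitz open set. By Theorem \ref{thm:flow},
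\[
q_t\le-\ln v_t\le t^{-1}\big(C+\ln_+(r_t/d)\big)\quad\text{in }\Om.
\]
Since $|B_r(x)\cap\{d<sr\}|\le Csr^N$ for $r,s\le1$, the mean of $\ln_+(r_t/d)$ over $B_{r_t}(x)$ is bounded. So $p_t(x)=\vartheta(x,r_t)+O(1/t)$, and Lemma \ref{lem:cap} gives
\begin{equation}\label{thth}
|\theta(x,r)-\vartheta(x,r)|\le C\ell(r)\qquad(x\in\R^N,\ 0<r\le1).
\end{equation}
For $z\in\partial\Om$, set
\[
\Xi(z):=\int_0^1|\theta(z,r)-\tfrac12|\,\ell(r)\frac{dr}r,\qquad\Sigma(z):=\int_0^1|\vartheta(z,r)-\tfrac12|^2\frac{dr}r.
\]
By \eqref{thth} and the Cauchy--Schwarz inequality, $\Xi\le C+C\sqrt\Sigma$. Lemma \ref{lem:geo} then shows that
\begin{equation}\label{Xi}
e^{\Xi}\in L^p(\partial\Om)\qquad\text{for all }p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Formula \eqref{volume} follows from \eqref{thth}. Fix $z\in\partial\Om$ with $\Xi(z)<\infty$. The ratio $Z(z,\rho)/\ell^{1/2}(\rho)$ is at most $Ce^{\Xi(z)}$ and has a positive limit as $\rho\to0$. We have $|u(x)|\le CMZ(x,\rho)$ for $\rho=\min\{|x-z|,1\}$, so Lemma \ref{lem:Z} gives
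\begin{equation}\label{maximal}
|u(x)|\le CMe^{\Xi(z)}\ell^{1/2}(|x-z|)\qquad\text{for all }x\in\Om.
\end{equation}
By Lemmas \ref{lem:quot} and \ref{lem:Z}, the oscillation of $u/W$ in $\Om\cap B_{\delta/2}(z)$ is at most $CM\ell(\delta)/Z(z,\delta)$, which tends to zero. So $u/W$ has a limit at $z$.

If $x\to z$ with $|x-z|/d(x)$ bounded, then $W(x)=Z(x,d(x))=(1+o(1))Z(z,d(x))$ by Lemma \ref{lem:Z}. Thus $W/\ell^{1/2}(d)$ has a positive nontangential limit at $z$. Together with \eqref{Xi}, \eqref{maximal} and Theorem \ref{thm:main}(2), this proves the claims on $u^*$.

Now let $\Om$ be $C^{1,\beta}$. By \eqref{thth}, $|\theta(x,r)-\frac12|\le C(\ell(r)+r^\beta+d(x)/r)$ for $d(x)<r\le1$. Integrating, we get for $\rho\le\frac1{10}$
\[
\frac{W(x)}{\ell^{1/2}(d(x))}=\frac{Z(x,\rho)}{\ell^{1/2}(\max\{d(x),\rho\})}\,e^{O(\ell(\rho))}.
\]
The choice $\rho=\frac1{10}$ gives $W\asymp\ell^{1/2}(d)$. It follows that $Z(x,\rho)\ge c\ell^{1/2}(\rho)$ for all $\rho$, so $u/W\in\cL^{1/2}(\Om)$ by Lemma \ref{lem:quot}. The choice $\rho=|x-x'|^{1/2}$, with Lemma \ref{lem:Z} and \eqref{ell}, gives $W/\ell^{1/2}(d)\in\cL^1(\Om)$. The product of these two quotients belongs to $\cL^{1/2}(\Om)$.
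\end{proof}

\subsubsection{The Pohozaev identity}

Solutions are not known to be differentiable, so we work with their mollifications. We control the commutator as in the argument of Constantin, E and Titi \cite{CET}. The use of $L^2$ increments in place of a gradient already appears in \cite{Sen}, for dilations of star-shaped sets.

\begin{proof}[Proof of Theorem \ref{thm:poh}]
Take $\cA=\frac12L_\Delta$. Constants may depend on $u$, $f$ and $\Om$.

\textbf{Step 1: the equation in $\R^N$.} Let $g:=0$ in $\overline\Om$ and
\[
g(y):=\frac{f(0)}2+\frac1{\omega_N}\int_\Om\frac{u(x)}{|x-y|^N}\,dx\qquad\text{for }y\notin\overline\Om.
\]
Then $|g|\le C/\ell(d)$, so $g\in L^2_{loc}(\R^N)$. The identity
\begin{equation}\label{global}
\cA u=\tfrac12f(u)-g
\end{equation}
holds against test functions that vanish near $\partial\Om$. The cutoffs in \eqref{tube} for $E=\partial\Om$ tend to zero in $\HH$. Hence \eqref{global} holds against all functions in $\HH$ with compact support.

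Cover $\partial\Om$ by finitely many charts in which $\Om$ lies above a Lipschitz graph. In such a chart, exterior points near $\partial\Om$ have the form $y=z-se_N$ with $z\in\partial\Om$ and $s\asymp d(y)$. Moreover $|x-y|\ge c(s+|x-z|)$ for $x\in\Om$. By \eqref{maximal},
\begin{equation}\label{gbound}
|g(z-se_N)|\le Ce^{\Xi(z)}\ell^{-1/2}(s).
\end{equation}
Integrating over $z$ and over $s\in(0,C|\xi|)$, and using \eqref{maximal} and \eqref{Xi}, we get for small $\xi\in\R^N$
\begin{equation}\label{layer}
\int_{\{d\le|\xi|\}}|g|\le C\frac{|\xi|}{\ell(|\xi|)},\qquad\int|g(y)|\,|u(y+\xi)|\,dy\le C|\xi|.
\end{equation}

\textbf{Step 2: increments.} Let $\delta_\xi u:=u(\cdot+\xi)-u$. By \eqref{global},
\[
H_t\delta_\xi u=\tfrac12\delta_\xi(f(u))-\delta_\xi g+\delta_\xi J_tu.
\]
Test this with $w:=\beta(\delta_\xi u)$, where $\beta$ is odd, nondecreasing and Lipschitz. Then $\la S_t\delta_\xi u,w\ra\ge0$ because the kernel is symmetric. Since $\mu\ge0$, the derivative $f'$ is bounded above on bounded sets, so $w\,\delta_\xi(f(u))\le Cw\,\delta_\xi u$. Also, $u=0$ wherever $g\ne0$. For large $t$, \eqref{JLip} thus gives
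\[
\frac t2\int w\,\delta_\xi u\le C\frac{|\xi|}{r_t}\|w\|_{L^1}+\sum_\pm\int|g(y)|\,\beta(|u(y\pm\xi)|)\,dy.
\]
First fix $t$ and let $\beta$ tend to the sign function, with $|\beta|\le1$. Then take $\beta(s)=s$ and $r_t=|\xi|^{1/2}$. By \eqref{layer}, we obtain in turn
\begin{equation}\label{incr}
\|\delta_\xi u\|_{L^1}\le C|\xi|/\ell(|\xi|),\qquad\|\delta_\xi u\|_{L^2}^2\le C|\xi|\,\ell(|\xi|).
\end{equation}

\textbf{Step 3: the interior terms.} Let $\eta\in C_c^\infty(B_1)$ be a radial probability density. Put $\eta_\eps:=\eps^{-N}\eta(\cdot/\eps)$, $u_\eps:=\eta_\eps*u$ and $X_\eps:=x\cdot Du_\eps$. Since $\cA$ has the symbol $\ln|\xi|$, the energy of $u_\eps(s\,\cdot)$ equals $s^{-N}(\la\cA u_\eps,u_\eps\ra+\|u_\eps\|_{L^2}^2\ln s)$. We differentiate at $s=1$ and use \eqref{global}:
\begin{equation}\label{pre}
\frac12\int X_\eps\,\eta_\eps*f(u)-\int g\,\eta_\eps*X_\eps=-\frac N2\la\cA u_\eps,u_\eps\ra+\frac12\int u_\eps^2.
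\end{equation}
As $\eps\to0$, the right-hand side tends to $-\frac N4\int uf(u)+\frac12\int u^2$.

Let $a_\eps:=\fint_{B_\eps}|\delta_\xi u|\,d\xi$, so that $|X_\eps|\le Ca_\eps/\eps$. On the relevant bounded interval, $f$ has the concave increasing modulus $Cs\ln(C_1/s)$ for some large $C_1$. Comparing both terms with $f(u)$ and using Jensen's inequality, we get
\[
|\eta_\eps*f(u)-f(u_\eps)|\le Ca_\eps\ln(C_1/a_\eps).
\]
We distinguish whether $a_\eps$ is above or below $k:=\ell^2(\eps)$ and apply \eqref{incr}:
\[
\int|X_\eps|\,|\eta_\eps*f(u)-f(u_\eps)|\le\frac C\eps\ln\frac{C_1}k\,\big(\|a_\eps\|_{L^2}^2+k\|a_\eps\|_{L^1}\big)\le C\ell(\eps)\ln\frac{C_1}{\ell^2(\eps)}\to0.
\]
Since $\int X_\eps f(u_\eps)=-N\int F(u_\eps)$, the first term in \eqref{pre} tends to $-\frac N2\int F(u)$.

\textbf{Step 4: the boundary term.} The function $g\,\eta_\eps*X_\eps$ vanishes unless $d\le2\eps$. We use a partition of unity and, in each chart, write $y=z-\eps se_N$ with $z=(z',z_N)\in\partial\Om$ and $0<s<C$. The integrand with respect to $ds\,dz'$ is
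\begin{equation}\label{brackets}
\big[\ell^{1/2}(\eps)\,g(y)\big]\,\big[\eps\,\ell^{-1/2}(\eps)\,\eta_\eps*X_\eps(y)\big].
\end{equation}
By \eqref{gbound}, \eqref{ell} and \eqref{maximal}, it is dominated by $Ce^{2\Xi(z)}(1+|\ln s|)^{1/2}$, which is integrable by \eqref{Xi}.

Fix $s$, and a point $z$ at which $\Xi(z)<\infty$ and the graph is differentiable. By Theorem \ref{thm:lip} and \eqref{maximal},
\begin{equation}\label{blowup}
\ell^{-1/2}(\eps)\,u(z+\eps\xi)\to u^*(z)\mathbf 1_{\{\xi\cdot\nu<0\}}\qquad\text{whenever }\xi\cdot\nu\ne0,
\end{equation}
with a locally uniform bound. Write $\eta*\eta*\mathbf 1_{\{\xi\cdot\nu<0\}}=\psi(\xi\cdot\nu)$, where $\psi(0)=\frac12$ and $\psi=0$ on $[2,\infty)$. By \eqref{blowup}, the second factor in \eqref{brackets} tends to $u^*(z)(z\cdot\nu)\psi'(s|\nu_N|)$.

By \eqref{blowup} again, the mean of $u$ over $\partial B_r(z)$ is $(\frac12u^*(z)+o(1))\ell^{1/2}(r)$ as $r\to0$. For $x\in\Om$, the kernel $|x-y|^{-N}$ differs from $|x-z|^{-N}\mathbf 1_{|x-z|>\eps s}$ by at most $C\eps s(\eps s+|x-z|)^{-N-1}$, whose integral is bounded. Therefore
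\[
g(y)=O(1)+\int_{\eps s}^1\Big(\fint_{\partial B_r(z)}u\Big)\frac{dr}r=(u^*(z)+o(1))\,\ell^{-1/2}(\eps),
\]
and the first factor in \eqref{brackets} tends to $u^*(z)$. Since $\int_0^\infty\psi'(s|\nu_N|)\,ds=-1/(2|\nu_N|)$ and $d\sigma=dz'/|\nu_N|$, dominated convergence gives
\[
\int g\,\eta_\eps*X_\eps\to-\frac12\int_{\partial\Om}(u^*)^2(z\cdot\nu)\,d\sigma.
\]
Passing to the limit in \eqref{pre} proves \eqref{poh}.

\textbf{Step 5: nonexistence.} For $f_0=0$, identity \eqref{poh} reads
\[
\Big(1-\frac{N\mu}4\Big)\int_\Om u^2=\int_{\partial\Om}(u^*)^2(z\cdot\nu)\,d\sigma.
\]
If $\Om$ is star-shaped about the origin, then $z\cdot\nu\ge0$ a.e., and this settles the case $\mu>4/N$. Let $\mu=4/N$ and $0\le u\not\equiv0$. Choose a constant $V$ so large that $\mu s\ln s+Vs\ge-c_0\|u\|_{L^1}$ for all $s\ge0$. This is possible because $c_0$ does not depend on $V$. Then Theorem \ref{thm:main}(2) applies to $L_\Delta u+Vu=f(u)+Vu$, so $u^*>0$ a.e. Since $\int_{\partial\Om}z\cdot\nu\,d\sigma=N|\Om|>0$, the right-hand side above is positive, a contradiction.
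\end{proof}

\section{Open problems}

\begin{enumerate}
\item For a general kernel, Theorem \ref{thm:gen} determines $\ln u$ only up to a constant factor. For which anisotropic kernels is there an exact formula with a weighted capacity?
\item Is there a criterion for regular points when $K(x,y)$ is measurable and satisfies neither (TI) nor (S), or for nonlinear operators of order zero?
\item Can the critical equation $L_\Delta u=\frac4Nu\ln|u|$ have bounded sign-changing solutions in a star-shaped set?
\end{enumerate}

\section{Appendix: a geometric lemma}

The following is a variant of the classical estimate for the Marcinkiewicz integral \cite{St}.

\begin{lemma}\label{lem:geo}
Let $\Om$ be a bounded Lipschitz open set and let $\Sigma(z)=\int_0^1|\vartheta(z,r)-\frac12|^2\,dr/r$. Then $e^{c\Sigma}\in L^1(\partial\Om)$ for some $c>0$.
\end{lemma}

\begin{proof}
For $N=1$ the function $\Sigma$ is bounded. Let $N\ge2$. Radii bounded away from zero contribute a bounded amount. So it suffices to prove local integrability when $\Om=\{x_N>\phi(x')\}$ with $\phi$ Lipschitz on $\R^{N-1}$.

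Let $z=(z',\phi(z'))$ and $a(z',r):=|\vartheta(z,r)-\frac12|$. The reflection $x\mapsto2z-x$ preserves $B_r(z)$ and maps $\Om$ onto $\{x_N<2\phi(z')-\phi(2z'-x')\}$. Comparing this set with $\R^N\setminus\Om$ gives
\[
2|B_r|\,a(z',r)\le\int_{|\xi|<r}|\delta^2_\xi\phi(z')|\,d\xi,\qquad\delta^2_\xi\phi(z'):=\phi(z'+\xi)+\phi(z'-\xi)-2\phi(z').
\]
Let $Q\subset\R^{N-1}$ be a cube of side $l$. Subtracting a constant from $\phi$ and cutting off outside $3Q$, we obtain a compactly supported $\tilde\phi$ with the same increments in $3Q$ and with $\|D\tilde\phi\|_{L^2}^2\le C|Q|$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int_Q\int_0^la^2\,\frac{dr}r\,dz'\le C\iint\frac{|\delta^2_\xi\tilde\phi(z')|^2}{|\xi|^{N+1}}\,d\xi\,dz'\le C\|D\tilde\phi\|_{L^2}^2\le C|Q|.
\]
On the other hand, $a\le\frac12$ and $\Lip a(\cdot,r)\le C/r$. So for $l<1$ the function $\int_l^1a^2\,dr/r$ oscillates by at most $C$ on $Q$. Hence $\Sigma\in BMO(\R^{N-1})$, and the John--Nirenberg inequality completes the proof.
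\end{proof}

\end{document}
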